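\documentclass{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rk}[defn]{Remark}
\newtheorem{example}[defn]{Example}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\Bp}{B_{\mathrm{dR}}^{+}}
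\newcommand{\Bcris}{B_{\mathrm{cris}}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\HN}{\operatorname{HN}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}

\title[Newton strata meeting the weakly admissible locus]{Newton strata meeting the weakly admissible locus, for arbitrary isocrystals and cocharacters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An isocrystal $b$ with $G$-structure defines two stratifications of each Schubert cell $\Gr_\mu$ of the $\Bp$-Grassmannian. The Newton stratification records the isomorphism class of a modified $G$-bundle on the Fargues--Fontaine curve. The Harder--Narasimhan (HN) stratification has the weakly admissible locus as its semistable stratum. When $b$ is basic and $\mu$ is minuscule, Viehmann proved Chen's conjecture that a Newton stratum meets the weakly admissible locus exactly when it is Hodge--Newton indecomposable. We remove both hypotheses. For basic $b$ we prove the same statement for every $\mu$, and we compute the least HN vector on each Newton stratum. For non-basic $b$ the statement is false, and we replace it by a necessary and sufficient criterion in terms of the Levi subgroup attached to $b$. For $\GL_n$ the criterion is entirely combinatorial, and for every $G$ it gives explicitly the maximal Newton points which occur on the weakly admissible locus.
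\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Admissible and weakly admissible points}
The theorem of Colmez and Fontaine \cite{CF} says that a weakly admissible filtered isocrystal over a discretely valued field is admissible. Over larger fields this fails \cite{Hartl}, so the period domains of Rapoport and Zink \cite{RZ} contain points which are not admissible. The Fargues--Fontaine curve $X$ provides an invariant which measures the failure.

Let $G$ be a reductive group over $\Q_p$, let $b\in G(\breve\Q_p)$, and let $\mu$ be a dominant cocharacter. Each point $x$ of the Schubert cell $\Gr_\mu$ in the $\Bp$-Grassmannian gives a modification $\E_{b,x}$ of the $G$-bundle $\E_b$ on $X$. For minuscule $\mu$ the cell is a flag variety. The \emph{Newton stratum} $\Gr_\mu^{\E}$ is the locus where $\E_{b,x}\cong\E$, and $x$ is \emph{admissible} if $\E_{b,x}$ is semistable. Testing semistability only on the subbundles which come from sub-isocrystals defines instead the \emph{weakly admissible} points, and more generally a \emph{Harder--Narasimhan (HN) vector} $\HN(x)$.

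This paper answers the following question: \emph{which bundles $\E_{b,x}$ occur at weakly admissible points?} For basic $b$ and minuscule $\mu$ an answer was conjectured by Chen \cite[Conj.~5.2]{Chen} and proved by Viehmann \cite[Thm.~1.3]{Vie}. To our knowledge no general answer was known when either hypothesis is dropped. Our results fall into three groups:
\begin{enumerate}[(A)]
\item for basic $b$ and any $\mu$, the least HN vector on each Newton stratum (Theorem \ref{thmA});
\item for any $b$ and $\mu$, a criterion for a Newton stratum to meet the weakly admissible locus, or more generally any locus $\{\HN\le v\}$ (Theorem \ref{thmB});
\item the sharp bound on the instability of $\E_{b,x}$ at weakly admissible points, and for basic $b$ a criterion for any Newton stratum to meet any HN stratum (Theorem \ref{thmC}).
\end{enumerate}

\subsection*{The basic case}
We take $G$ to be quasi-split, which is no loss of generality (see the conventions below). Let $\nu(\E)$ be the dominant slope vector of a $G$-bundle $\E$, put $\delta=\nu(\E_b)$, and let $\mu^\diamond$ be the Galois average of $\mu$. Suppose that $b$ is basic, so that $\delta$ is central. If $\Gr_\mu^\E$ is non-empty then
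\[
\delta+\mu^\diamond-\nu(\E)=\sum_\alpha n_\alpha\alpha^\vee\qquad\text{with all }n_\alpha\geq0,
\]
where $\alpha$ runs over the relative simple roots. We call $\alpha$ a \emph{contact root} if $n_\alpha=0$. The \emph{contact vector} $\eta(\mu,\E)$ is the orthogonal projection of $\nu(\E)$ to the common kernel of the simple roots which are not contact roots. For $\GL_n$ its polygon joins the points at which the polygons of $\nu(\E)$ and $\delta+\mu$ meet. The stratum is \emph{Hodge--Newton indecomposable} if $\langle\alpha,\nu(\E)\rangle=0$ for every contact root $\alpha$.

\begin{mainthm}[The least HN vector on a Newton stratum]\label{thmA}
Let $b$ be basic and let $\mu$ be arbitrary. On each non-empty Newton stratum $\Gr_\mu^\E$ the function $\HN$ has a least value, and this value is $\eta(\mu,\E)$. In particular the stratum meets the weakly admissible locus if and only if it is Hodge--Newton indecomposable.
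\end{mainthm}

\subsection*{The general case}
For non-basic $b$, comparing $\nu(\E)$ with $\delta+\mu^\diamond$ is no longer enough. In Example \ref{ex:GL6}, where $G=\GL_6$ and $\mu$ is minuscule, five non-empty Newton strata have polygons strictly below that of $\delta+\mu$, and only two of them contain weakly admissible points.

The comparison has to be made in the centraliser $M$ of $\delta$. Let $P=MU$ be the corresponding standard parabolic subgroup. We may take $b$ to be a basic element of $M(\breve\Q_p)$ whose $M$-bundle has slope vector $\delta$. A \emph{Levi datum} is a pair $(\lambda,\F)$, where $\lambda$ is the type of the $M$-component of some point of $\Gr_\mu$ and $\F$ is an $M$-bundle in the Kottwitz set of $(M,b,\lambda)$. Levi data form a finite, combinatorially defined set (Definition \ref{def:levidatum}). Each has a contact vector $\eta(\lambda,\F)$, computed in $M$. We write $v_0$ for the central part of $\delta+\mu^\diamond$.

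\begin{mainthm}[Criterion for an arbitrary isocrystal]\label{thmB}
Let $b$ and $\mu$ be arbitrary, let $\E$ be a $G$-bundle, and let $v$ be a dominant vector with central part $v_0$. The stratum $\Gr_\mu^\E$ contains a point $x$ with $\HN(x)\le v$ if and only if there is a Levi datum $(\lambda,\F)$ such that:
\begin{enumerate}[(i)]
\item\label{Bext} $\E$ has a reduction to $P$ whose associated $M$-bundle is $\F$;
\item\label{Bcontact} $\eta(\lambda,\F)\le v$.
\end{enumerate}
Taking $v=v_0$ gives the Newton strata which meet the weakly admissible locus.
\end{mainthm}

Condition \ref{Bext} does not involve weak admissibility: the existence of a Levi datum satisfying it is equivalent to the non-emptiness of $\Gr_\mu^\E$. For $\GL_n$ it is decided by the recursive classification of extensions due to Chen and Tong \cite{CT1} and to Hong \cite{Hong}, so Theorem \ref{thmB} becomes a finite computation with polygons. We do not make \ref{Bext} combinatorial for other groups. It is not needed to find the most unstable bundles, as the first part of the next theorem shows.

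\begin{mainthm}[Extremal bundles and individual HN strata]\label{thmC}
\leavevmode
\begin{enumerate}[(i)]
\item For all $b$ and $\mu$, the maximal values of $\nu(\E_{b,x})$ on the weakly admissible locus are the maximal elements among the dominant Weyl conjugates of the slope vectors of the bundles $\F$, where $(\lambda,\F)$ runs over the Levi data with $\eta(\lambda,\F)\le v_0$ (see Corollary \ref{cor:max}).
\item For basic $b$, the non-empty intersections of Newton strata with HN strata are exactly those obtained by parabolic induction from Hodge--Newton indecomposable strata of Levi subgroups (see Proposition \ref{prop:exact}).
\end{enumerate}
\end{mainthm}

\subsection*{Links with earlier work}
The question of when \emph{every} weakly admissible point is admissible is the subject of the Fargues--Rapoport conjecture. Chen, Fargues and Shen settled it for basic $b$ and minuscule $\mu$ \cite{CFS}. Shen treated non-minuscule $\mu$ \cite{Shen}, Chen treated non-basic $b$ \cite{Chen}, and the recent preprint \cite{FRgen} treats both together. The HN stratification is due to Dat, Orlik and Rapoport for flag varieties \cite{DOR}. On the $\Bp$-Grassmannian it was constructed by Nguyen and Viehmann \cite{NV} and by Shen \cite{Shen} for basic $b$, building on \cite{CP}, and by Chen and Tong \cite{CT2} for all $b$.

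The lower bound in Theorem \ref{thmA} is a form of the Hodge--Newton decomposition and is known \cite{CFS,NV,Vie}. What is new is that the bound is attained. Viehmann's proof in the minuscule case treats the maximal indecomposable stratum and then uses the closure relations in $\operatorname{Bun}_G$. We construct a point in each stratum directly, as the Hodge--Tate period of a crystalline representation with a generic Hodge filtration. Generic filtrations were used by Fontaine and Rapoport \cite{FR} to produce admissible filtered isocrystals. The principle that the resulting representations have large image when there is no contact point is due to Chen \cite{Chen14}.

For Theorem \ref{thmB} we use the unipotent automorphisms of $\E_b$. They preserve the Newton strata but not the weakly admissible locus, a fact already exploited in \cite{Chen} and \cite{FRgen}. Our main step computes the least HN vector on every orbit of this group (Proposition \ref{prop:translate}).

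\subsection*{Structure of the paper}
Section \ref{sec:background} recalls the two stratifications. Section \ref{sec:basic} proves Theorem \ref{thmA}. Section \ref{sec:levi} compares a point of the Grassmannian with its Levi component. Section \ref{sec:comparison} proves Theorems \ref{thmB} and \ref{thmC} and works out an example.

\subsection*{Conventions}
We write $L=\breve\Q_p$ and $\sigma$ for its Frobenius. The group $G$ is connected, reductive and quasi-split over $\Q_p$. Groups over finite extensions of $\Q_p$ reduce to groups over $\Q_p$ by Weil restriction. General groups reduce to quasi-split ones by passing to the adjoint group and twisting by a basic element \cite[\S3.2]{Vie}.

Points take values in a complete algebraically closed extension $C$ of $L$. All our invariants are unchanged when $C$ is enlarged, and a statement that a point or a reduction exists means that it exists over some $C$. As in \cite{Vie}, admissibility and weak admissibility are semistability conditions, with no normalisation of the degree.

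\section{Background}\label{sec:background}

Section \ref{subsec:roots} fixes notation for root data. Sections \ref{subsec:newton} and \ref{subsec:HN} define the two stratifications and state the results from the literature which we use.

\subsection{Root data}\label{subsec:roots}
Fix a maximal torus and a Borel subgroup $T\subseteq B$ defined over $\Q_p$, and let $\Gamma$ be the absolute Galois group of $\Q_p$. Put $\fa=X_*(T)_\Q^\Gamma$, with dominant cone $\fa^+$. Let $\Delta$ be the set of $\Gamma$-orbits of simple roots. For $\alpha\in\Delta$ let $\alpha^\vee$ be the average of the corresponding coroots, and let $\omega_\alpha$ be the sum of the corresponding fundamental weights, taken in the span of the roots. Every $a\in\fa$ can be written
\[
a=a_Z+\sum_{\alpha\in\Delta}\langle\omega_\alpha,a\rangle\,\alpha^\vee
\]
with $a_Z$ central. We write $a\le a'$ if $a'-a$ is a non-negative combination of the $\alpha^\vee$.

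Fix an inner product invariant under $\Gamma$ and the Weyl group. Then $(\alpha^\vee,\beta^\vee)\le0$ for $\alpha\ne\beta$, and $(\alpha^\vee,a)$ has the same sign as $\langle\alpha,a\rangle$. A \emph{break} of $v\in\fa^+$ is an $\alpha\in\Delta$ with $\langle\alpha,v\rangle>0$. The next lemma is standard.

\begin{lemma}[Maximum principle]\label{lem:max}
Let $a\in\fa$ and $v\in\fa^+$ have the same central part, and let $S\subseteq\Delta$. If $\langle\alpha,a\rangle=0$ for $\alpha\notin S$ and $\langle\omega_\alpha,a\rangle\le\langle\omega_\alpha,v\rangle$ for $\alpha\in S$, then $a\le v$.
\end{lemma}

\begin{proof}
Expand $a-v$ in the $\alpha^\vee$ and let $a^+$ be the sum of the terms with positive coefficient. These terms lie outside $S$, so $(a^+,a^+)\le(a^+,a-v)=-(a^+,v)\le0$.
\end{proof}

For $v\in\fa^+$ let $Q_v$ be the standard parabolic subgroup whose Levi factor is the centraliser of $v$. For $\alpha\in\Delta$ let $Q_\alpha$ be the maximal standard parabolic subgroup obtained by omitting $\alpha$. If $\chi$ is a dominant $\Gamma$-invariant character of $T$, the absolutely irreducible representation $V_\chi$ and its highest weight line are defined over $\Q_p$.

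Choose a positive multiple $\chi_\alpha$ of $\omega_\alpha$ in the root lattice and put $V_\alpha=V_{\chi_\alpha}$. The centre of $G$ acts trivially on $V_\alpha$, and the stabiliser of its highest weight line is $Q_\alpha$. If $\alpha$ is a break of $v$, the largest weight of $v$ on $V_\alpha$ is $\langle\chi_\alpha,v\rangle>0$, and the corresponding weight space is exactly this line.

\subsection{The Newton stratification}\label{subsec:newton}
Let $X$ be the Fargues--Fontaine curve of $C^\flat$. It has a point $\infty$ with residue field $C$ and completed local ring $\Bp$, of which Fontaine's element $t$ is a uniformiser. An isocrystal $D$ over $L$ gives a vector bundle $\E(D)$ with completed stalk $D\otimes_L\Bp$ at $\infty$. We use the following facts from \cite[Ch.~8]{FF}:
\begin{itemize}
\item $H^1$ vanishes on bundles with non-negative slopes;
\item $D\mapsto\E(D)$ is an equivalence from isoclinic isocrystals of slope $-s$ to semistable bundles of slope $s$;
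\item $H^0(X,\E(D)(n))=(D\otimes_L\Bcris^+)^{\varphi=p^n}$.
\end{itemize}

An element $b\in G(L)$ gives isocrystals $D_b(V)=(V_L,b\sigma)$ for the representations $V$ of $G$, and hence a $G$-bundle $\E_b$. Every $G$-bundle arises in this way \cite{Far}. A $G$-bundle $\E$ has a slope vector $\nu(\E)\in\fa^+$ and a canonical reduction to $Q_{\nu(\E)}$. The filtration of $V$ by the weights of $\nu(\E)$ induces, through this reduction, the slope filtration of the vector bundle $\E(V)$. The bundle $\E$ also has a first Chern class $c_1(\E)\in\pi_1(G)_\Gamma$. In terms of Kottwitz's invariants, $\nu(\E_b)=-w_0\nu_b$ and $c_1(\E_b)=-\kappa(b)$. The bundle $\E_b$ is semistable exactly when $b$ is basic, and a semistable $G$-bundle is determined by $c_1$ \cite{Far,Kot}.

Put $\Gr=G(\BdR)/G(\Bp)$, and for dominant $\mu\in X_*(T)$ let $\Gr_\mu$ be the $G(\Bp)$-orbit of $\mu(t)^{-1}$. A point $x$ gives lattices $\Xi_x(V)=x\cdot(V\otimes\Bp)$, and gluing them to $\E_b|_{X\setminus\infty}$ defines $\E_{b,x}$. For $x\in\Gr_\mu$ we have
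\begin{equation}\label{eq:c1}
c_1(\E_{b,x})=c_1(\E_b)+\mu^\sharp,
\end{equation}
where $\mu^\sharp$ is the class of $\mu$ in $\pi_1(G)_\Gamma$ \cite[\S3.1]{Vie}.

\begin{defn}[Newton strata]
For a $G$-bundle $\E$ we put $\Gr_\mu^\E=\{x\in\Gr_\mu \mid \E_{b,x}\cong\E\}$.
\end{defn}

\subsection{The Harder--Narasimhan stratification}\label{subsec:HN}
Consider pairs $(D,\Xi)$ consisting of an isocrystal over $L$ and a $\Bp$-lattice in $D\otimes_L\BdR$. Morphisms are maps of isocrystals which send lattice into lattice. Sub-isocrystals and quotients carry the induced lattices. The degree of $(D,\Xi)$ is the degree of the modification of $\E(D)$ along $\Xi$. For $0\ne w\in D\otimes\BdR$ put
\[
\ord_\Xi(w)=\max\{n \mid w\in t^n\Xi\}.
\]
A sub-isocrystal $Lw$ of rank one then has degree $\deg\E(Lw)+\ord_\Xi(w)$.

\begin{theorem}[{HN filtrations and tensor products; \cite[\S2]{NV}, \cite[Thm.~2.10]{CT2}}]\label{thm:tensor}
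Every pair $(D,\Xi)$ has a unique filtration by sub-isocrystals whose graded pieces are semistable with decreasing slopes. Indexed by the slopes, this filtration is functorial and is compatible with duals and tensor products.
\end{theorem}

Applied to the pairs $(D_b(V),\Xi_x(V))$, the theorem gives a tensor filtration of the fibre functor $V\mapsto V_L$ which is stable under $b\sigma$. Such a filtration is split by a rational cocharacter \cite[Ch.~IV]{DOR}. The dominant conjugate of this cocharacter lies in $\fa^+$.

\begin{defn}[HN vectors]
This dominant conjugate is the \emph{HN vector} $\HN(x)$. The stabiliser $Q(x)\subseteq G_L$ of the filtration is the \emph{HN parabolic} of $x$. The point $x$ is \emph{weakly admissible} if $\HN(x)$ is central.
\end{defn}

For $x\in\Gr_\mu$, the vectors $\HN(x)$, $\nu(\E_{b,x})$ and $\nu(\E_b)+\mu^\diamond$ have the same central part, as one sees by applying characters of $G$.

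A \emph{rational reduction} of $b$ to a standard parabolic subgroup $Q$ is an element $g\in G(L)$ with $g^{-1}b\sigma(g)\in Q(L)$. Given $x$, represent $g^{-1}x$ by some $q\in Q(\BdR)$. For a character $\chi$ of $Q$ defined over $\Q_p$, put
\begin{equation}\label{eq:deg}
\deg_\chi(g,x)=-\ord_p\chi\bigl(g^{-1}b\sigma(g)\bigr)-\ord_t\chi(q).
\end{equation}
If $\chi$ is dominant, the translate by $g$ of the highest weight line is a sub-isocrystal of $D_b(V_\chi)$, and \eqref{eq:deg} is its degree.

\begin{lemma}[Properties of the HN vector]\label{lem:HN}
Let $x\in\Gr$ and $v=\HN(x)$.
\begin{enumerate}[(i)]
\item\label{HNineq} For every rational reduction $g$ to any $Q$ and every dominant character $\chi$ of $Q$ over $\Q_p$, we have $\deg_\chi(g,x)\le\langle\chi,v\rangle$.
\item\label{HNeq} There is $g\in G(L)$ with $Q(x)=gQ_vg^{-1}$. Any such $g$ is a rational reduction to $Q_v$, and $\deg_\chi(g,x)=\langle\chi,v\rangle$ for all characters $\chi$ of $Q_v$ over $\Q_p$.
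\item\label{HNnewton} We have $v\le\nu(\E_{b,x})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The largest slope of $(D_b(V_\chi),\Xi_x)$ is $\langle\chi,v\rangle$, which gives \ref{HNineq}. In \ref{HNeq}, the element $g$ exists because parabolic subgroups of the same type over $L$ are conjugate under $G(L)$. It is a rational reduction because the filtration is stable under $b\sigma$. For a dominant character $\chi$ of $Q_v$, the translate by $g$ of the highest weight line is the first step of the filtration of $D_b(V_\chi)$, so it has degree $\langle\chi,v\rangle$. Dominant characters span, so \ref{HNeq} follows.

If $\alpha$ is a break of $v$, then $\E_{b,x}(V_\alpha)$ has a line subbundle of degree $\langle\chi_\alpha,v\rangle$. Hence $\langle\chi_\alpha,v\rangle\le\langle\chi_\alpha,\nu(\E_{b,x})\rangle$, and Lemma \ref{lem:max} gives \ref{HNnewton}.
\end{proof}

\section{The basic case}\label{sec:basic}

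In this section $b$ is basic, so $\delta=\nu(\E_b)$ is central and each $\E_b(V_\alpha)$ is semistable of degree zero. Section \ref{subsec:statement} states the result and deduces Theorem \ref{thmA}. Section \ref{subsec:lower} proves the lower bound on HN vectors, and Section \ref{subsec:attain} constructs a point at which it is attained.

\subsection{The contact vector}\label{subsec:statement}
For $x\in\Gr_\mu$ we have an inclusion
\begin{equation}\label{eq:mazur}
\E_{b,x}(V_\alpha)\bigl(-\langle\chi_\alpha,\mu\rangle\infty\bigr)\subseteq\E_b(V_\alpha).
\end{equation}
Together with \eqref{eq:c1}, this shows that $\E_{b,x}$ belongs to the Kottwitz set
\[
\BB(G,b,\mu)=\bigl\{\E \mid c_1(\E)=c_1(\E_b)+\mu^\sharp,\ \ \nu(\E)\le\delta+\mu^\diamond\bigr\}.
\]

\begin{defn}[Contact roots and contact vector]
For $\E\in\BB(G,b,\mu)$, the set of \emph{contact roots} is
\[
S=\{\alpha\in\Delta \mid \langle\omega_\alpha,\nu(\E)\rangle=\langle\omega_\alpha,\delta+\mu^\diamond\rangle\}.
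\]
The \emph{contact vector} $\eta(\mu,\E)$ is the unique $\eta\in\fa$ such that $\nu(\E)-\eta$ lies in the span of the $\alpha^\vee$ with $\alpha\notin S$, and $\langle\alpha,\eta\rangle=0$ for all $\alpha\notin S$.
\end{defn}

\begin{theorem}[HN vectors on a Newton stratum]\label{thm:basic}
Let $b$ be basic and let $\E\in\BB(G,b,\mu)$.
\begin{enumerate}[(i)]
\item\label{lower} Every $x\in\Gr_\mu^\E$ satisfies $\langle\omega_\alpha,\HN(x)\rangle=\langle\omega_\alpha,\nu(\E)\rangle$ for all $\alpha\in S$. Consequently $\eta(\mu,\E)\le\HN(x)$.
\item\label{attain} There is a $\Cp$-point $x$ of $\Gr_\mu^\E$ with $\HN(x)=\eta(\mu,\E)$.
\end{enumerate}
\end{theorem}

For the rest of the section we write $\nu=\nu(\E)$ and $\eta=\eta(\mu,\E)$. Let $S_0\subseteq S$ be the set of contact roots which are not breaks of $\nu$. We note that
\begin{equation}\label{eq:orth}
(\alpha^\vee,\beta^\vee)=0\qquad\text{for }\alpha\in S_0\text{ and }\beta\notin S.
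\end{equation}
Indeed, $\delta+\mu^\diamond-\nu=\sum_{\beta\notin S}n_\beta\beta^\vee$ with all $n_\beta>0$. For $\alpha\in S_0$ this gives $0\le(\alpha^\vee,\mu^\diamond)=\sum_{\beta\notin S}n_\beta(\alpha^\vee,\beta^\vee)$, and no term on the right is positive.

Before proving Theorem \ref{thm:basic} we deduce Theorem \ref{thmA}.

\begin{proof}[Proof of Theorem \ref{thmA}]
The first assertion is Theorem \ref{thm:basic}. Since a dominant vector is at least its central part, the stratum meets the weakly admissible locus exactly when $\eta$ is central.

If a contact root $\alpha$ is a break of $\nu$, then $\langle\omega_\alpha,\eta\rangle=\langle\omega_\alpha,\nu\rangle>0$, so $\eta$ is not central. Otherwise $S=S_0$. Put $a=\sum_{\alpha\in S}\langle\omega_\alpha,\nu\rangle\alpha^\vee$. By \eqref{eq:orth} we have $(a,a)=(a,\nu)=0$. So $\nu-\nu_Z$ lies in the span of the $\alpha^\vee$ with $\alpha\notin S$, and $\eta=\nu_Z$.
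\end{proof}

\subsection{The lower bound}\label{subsec:lower}
This is the usual Hodge--Newton argument, which we include in the form we need.

\begin{proof}[Proof of Theorem \ref{thm:basic} \ref{lower}]
By Lemma \ref{lem:HN} \ref{HNnewton} we can write $\nu-\HN(x)=\sum m_\alpha\alpha^\vee$ with $m_\alpha\ge0$. We must show that $m_\alpha=0$ for $\alpha\in S$.

Suppose first that $\alpha\in S\setminus S_0$. The canonical reduction of $\E_{b,x}$ gives a line subbundle $\LL\subseteq\E_{b,x}(V_\alpha)$ of degree $\langle\chi_\alpha,\nu\rangle=\langle\chi_\alpha,\mu\rangle$. By \eqref{eq:mazur}, $\LL(-\langle\chi_\alpha,\mu\rangle\infty)$ is a subsheaf of degree zero of $\E_b(V_\alpha)$, which is semistable of degree zero. It is therefore $\E(Lw)$ for a sub-isocrystal $Lw\subseteq D_b(V_\alpha)$. The point $[w]$ lies on the closed orbit $G/Q_\alpha\subseteq\mathbb P(V_\alpha)$, because this is so after extending scalars to $\BdR$. Hence $[w]$ is the image of some $g\in G(L)$. This $g$ is a rational reduction to $Q_\alpha$ with $\deg_{\chi_\alpha}(g,x)=\deg\LL$, and Lemma \ref{lem:HN} \ref{HNineq} gives $m_\alpha=0$.

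Now put $a=\sum_{\alpha\in S_0}m_\alpha\alpha^\vee$. The previous paragraph and \eqref{eq:orth} give
\[
(a,a)=(a,\nu-\HN(x))=-(a,\HN(x))\le0,
\]
so $m_\alpha=0$ for $\alpha\in S_0$ as well. The inequality $\eta\le\HN(x)$ now follows from Lemma \ref{lem:max}.
\end{proof}

\subsection{A point at which the bound is attained}\label{subsec:attain}
Here we take $C=\Cp$, the completion of $\overline L$. For a finite extension $K/L$, the group $\Gal_K=\Gal(\overline L/K)$ acts on $X$ and fixes $\infty$, and every bundle $\E(D)$ is equivariant. We will build the modification in reverse, starting from $\E$, so that it is equivariant too. Two lemmas are needed.

\begin{lemma}[{Invariant line subbundles; compare \cite[Ch.~10]{FF}}]\label{lem:galois}
Every $\Gal_K$-stable line subbundle $\LL\subseteq\E(D)$ equals $\E(Lw)$ for a sub-isocrystal $Lw\subseteq D$.
\end{lemma}

\begin{proof}
Let $d=\deg\LL$. Then $H^0(X,\LL(-d))$ is a $\Gal_K$-stable $\Q_p$-line in $(D\otimes_L\Bcris^+)^{\varphi=p^{-d}}$. Let $s$ span it. In a basis of $D$, the ratios of the coordinates of $s$ are Galois invariant. The field $K$ is totally ramified over $L$, so $(\operatorname{Frac}\Bcris)^{\Gal_K}=L$ \cite{Fon}. Hence $s=s_0w$ with $s_0\in\Bcris^+$ and $w\in D$. The equation $\varphi(s)=p^{-d}s$ shows that $Lw$ is stable under $\varphi$. The subbundles $\LL$ and $\E(Lw)$ have the same generic fibre, so they are equal.
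\end{proof}

\begin{lemma}[A generic cocharacter]\label{lem:cochar}
There are a finite extension $K/L$ and a cocharacter $\mu'$ of $G_K$, conjugate to $\mu$, with the following property. For each $\alpha\in\Delta$, every non-zero $w\in V_\alpha\otimes L$ has a non-zero component of $\mu'$-weight $\langle\chi_\alpha,\mu\rangle$.
\end{lemma}

\begin{proof}
Let $N$ be the unipotent radical of $B$, and identify it with affine $r$-space over $L$. For $n\in N$ let $f_w(n)$ be the coordinate of $n^{-1}w$ along the highest weight line. The $N$-module generated by $w$ contains that line, so $f_w$ is a non-zero polynomial over $L$. Choose $e$ larger than the degrees of all the $f_w$, for all $\alpha$ and $w$.

Let $\varpi\in\overline L$ have degree $e^r$ over $L$, and put $n=(\varpi,\varpi^e,\dots,\varpi^{e^{r-1}})$. The monomials of degree less than $e$ take $L$-linearly independent values at $n$. So $f_w(n)\ne0$ for all $w\neq0$. Take $\mu'=n\mu n^{-1}$, and take for $K$ a finite extension of $L(\varpi)$ which splits $T$.
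\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basic} \ref{attain}]
Write $\E=\E_c$ with $c\in G(L)$, and choose $K$ and $\mu'$ as in Lemma \ref{lem:cochar}. Let $\E'$ be the modification of $\E_c$ along the lattices $\Xi'(V)=\mu'(t)(V\otimes\Bp)$. The group $\Gal_K$ fixes $\mu'$ and multiplies $t$ by units, so this modification is equivariant. By \eqref{eq:c1} we have $c_1(\E')=c_1(\E)-\mu^\sharp=c_1(\E_b)$.

Let $\LL'\subseteq\E'(V_\alpha)$ be a Galois stable line subbundle, and let $\LL\subseteq\E(V_\alpha)$ be the subbundle which agrees with it away from $\infty$. Lemma \ref{lem:galois} gives $\LL=\E(Lw)$ with $w\in V_\alpha\otimes L$. The largest weight of $\mu'$ on $V_\alpha$ is $\langle\chi_\alpha,\mu\rangle$, so Lemma \ref{lem:cochar} gives $\ord_{\Xi'}(w)=-\langle\chi_\alpha,\mu\rangle$. Therefore
\begin{equation}\label{eq:key}
\deg\LL'=\deg\LL-\langle\chi_\alpha,\mu\rangle\le\langle\chi_\alpha,\nu-\mu^\diamond\rangle\le0,
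\end{equation}
and $\deg\LL'=0$ is possible only if $\alpha\in S$.

We apply this twice. If $\nu(\E')$ had a break $\alpha$, the first step of the slope filtration of $\E'(V_\alpha)$ would be a Galois stable line subbundle of positive degree, contrary to \eqref{eq:key}. So $\E'$ is semistable, and hence isomorphic to $\E_b$. A choice of isomorphism presents $\E$ as $\E_{b,x}$ for a point $x\in\Gr_\mu$.

Now let $\alpha$ be a break of $\HN(x)$. The first step of the HN filtration of $(D_b(V_\alpha),\Xi_x)$ has rank one, and it gives a line subbundle $\LL'\subseteq\E'(V_\alpha)$ of degree zero. Sub-isocrystals of $D_b(V_\alpha)$ correspond bijectively to subbundles of degree zero of $\E'(V_\alpha)$. Thus $\LL'$ is the unique line subbundle of degree zero whose counterpart in $\E(V_\alpha)$ has the largest possible degree. This description involves only the equivariant modification, so $\LL'$ is Galois stable. By \eqref{eq:key} we conclude that $\alpha\in S$.

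Hence $\langle\alpha,\HN(x)\rangle=0$ for all $\alpha\notin S$. Together with part \ref{lower}, this says that $\HN(x)=\eta$.
\end{proof}

\section{Passing to a Levi subgroup}\label{sec:levi}

In this section $P=MU$ is a standard parabolic subgroup and $b\in M(L)$ is basic in $M$. We assume that the slope vector $\delta$ of the $M$-bundle $\E_b^M$ is dominant for $G$. Section \ref{subsec:ext} determines the bundles $\E_{b,x}$ which occur over a fixed Levi component, and Section \ref{subsec:translate} determines the least HN vector which occurs there.

A superscript $M$ marks objects formed for $M$, and $\Delta^M\subseteq\Delta$ is its set of simple roots. The Iwasawa decomposition identifies $\Gr$ with $P(\BdR)/P(\Bp)$. This gives a projection $\Gr\to\Gr^M$, written $x\mapsto x_M$, which is invariant under $U(\BdR)$. Let $U_b$ be the twist of $U$ by $\E_b^M$, and let $\fu$ be the Lie algebra of $U$. The slopes of $\E_b^M(\fu)$ are the values of the roots of $U$ on $\delta$, so they are non-negative.

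\subsection{Bundles with a given Levi component}\label{subsec:ext}
We call a $G$-bundle a \emph{$P$-extension} of an $M$-bundle $\F$ if it has a reduction to $P$ whose associated $M$-bundle is isomorphic to $\F$. Statements close to the following appear in \cite{Vie} and \cite{CT1}.

\begin{prop}[All extensions occur]\label{prop:ext}
Let $x\in\Gr$ and $\F=\E^M_{b,x_M}$. The bundles $\E_{b,ux}$ with $u\in U(\Bp)$ are exactly the $P$-extensions of $\F$.
\end{prop}

\begin{proof}
Represent $x$ by $u_0z$ with $u_0\in U(\BdR)$ and $z\in M(\BdR)$. The $P$-bundles with associated $M$-bundle $\F$ correspond to torsors under the twist $U_\F$ of $U$. This group is filtered by vector groups, so its torsors are trivial on the affine schemes $X\setminus\infty$ and $\operatorname{Spec}\Bp$. Put $U_e=U_b(X\setminus\infty)$. Beauville--Laszlo gluing gives
\[
H^1(X,U_\F)=U_e\backslash U(\BdR)/zU(\Bp)z^{-1},
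\]
and the class of $u'$ has underlying $G$-bundle $\E_{b,u'z}$.

The set $H^1(X,U_b)$ is trivial, because $U_b$ is filtered by vector bundles with non-negative slopes. The same formula with $z=1$ therefore shows that $U(\BdR)=U_eU(\Bp)$. Multiplying on the right by $u_0$, we see that every class in $H^1(X,U_\F)$ has a representative $uu_0$ with $u\in U(\Bp)$.
\end{proof}

\subsection{HN vectors with a given Levi component}\label{subsec:translate}
Let $Q$ be a standard parabolic subgroup of $G$, and let $m\in M(L)$ be a rational reduction of $b$ to $Q\cap M$. Then $m$ is also a rational reduction to $Q$. Since $U\subseteq Q$ and characters of $Q$ are trivial on $U$, formula \eqref{eq:deg} gives
\begin{equation}\label{eq:compat}
\deg_\chi(m,x)=\deg^M_\chi(m,x_M)
\end{equation}
for every character $\chi$ of $Q$ over $\Q_p$.

\begin{lemma}[Lower bound from the Levi component]\label{lem:levilower}
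For every $x\in\Gr$ we have $\HN^M(x_M)\le\HN(x)$.
\end{lemma}

\begin{proof}
Put $a=\HN^M(x_M)$, and choose $m\in M(L)$ for $x_M$ as in Lemma \ref{lem:HN} \ref{HNeq}. Let $S'$ consist of $\Delta\setminus\Delta^M$ together with the breaks of $a$ in $\Delta^M$. For $\alpha\in S'$, the element $m$ is a rational reduction to $Q_\alpha\cap M$. By \eqref{eq:compat} and Lemma \ref{lem:HN},
\[
\langle\chi_\alpha,a\rangle=\deg_{\chi_\alpha}(m,x)\le\langle\chi_\alpha,\HN(x)\rangle.
\]
The central parts agree, so Lemma \ref{lem:max} applies.
\end{proof}

The group $U_b(X)$ consists of automorphisms of $\E_b$, and it acts on $\Gr$ through $U(\Bp)$. It therefore preserves each Schubert cell, each Newton stratum and the projection $x\mapsto x_M$. The next result shows that Lemma \ref{lem:levilower} is optimal on every orbit.

\begin{prop}[The HN vector of a generic translate]\label{prop:translate}
Suppose that $M$ is the centraliser of $\delta$ and that $C$ has uncountable transcendence degree over $L$. For every $x\in\Gr$ there is $u\in U_b(X)$ such that $\HN(ux)$ is the least $v\in\fa^+$ satisfying $\HN^M(x_M)\le v$.
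\end{prop}

For $\GL_n$, the polygon of $\HN(ux)$ is thus the concave hull of the concatenated HN polygons of the blocks of $x_M$.

The evaluation map $U_b(X)\to U(C)$ is in general far from surjective, so we first show that its image contains generic points. We call a subfield of $C$ \emph{small} if it is algebraically closed, contains $L$, and has at most countable transcendence degree over $L$. Under the hypothesis of the proposition, $C$ itself is not small.

\begin{lemma}[Generic points in additive groups]\label{lem:additive}
Suppose that $C$ is not small. Let $A\subseteq C^n$ be an additive subgroup with $\ell(A)=C$ for every non-zero $C$-linear form $\ell$. For every small field $k$ there is $a\in A$ whose coordinates are algebraically independent over $k$.
\end{lemma}

\begin{proof}
For a small field $k'$ let $r(k')$ be the largest transcendence degree of $k'(a)$ over $k'$, for $a\in A$. This number can only decrease as $k'$ grows. We are free to enlarge $k$, so we may assume that $r(k')=r$ for all small $k'\supseteq k$. For $a\in A$ let $Z(a)\subseteq\mathbb A^n_k$ be the irreducible closed subvariety with generic point $a$. Fix $a_0\in A$ with $\dim Z(a_0)=r$.

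Let $a\in A$, and choose $a'\in A$ of transcendence degree $r$ over $k(a_0,a)$. Then $\dim Z(a')=r$, and $a'$ is independent of $(a_0,a)$ over $k$. So $Z(a+a')$ is the closure of $Z(a)+Z(a')$. Its dimension is at most $r$, so all translates of $Z(a')$ by $k$-points of $Z(a)$ coincide. In other words, $Z(a)$ lies in a coset of the stabiliser $\Lambda$ of $Z(a')$. In characteristic zero $\Lambda$ is a linear subspace, and its dimension is at most $r$.

The same argument applies to $Z(a_0)$, which for reasons of dimension is a full coset of $\Lambda$. Hence $\Lambda$ has dimension $r$ and does not depend on $a$. If $r<n$, a non-zero linear form over $k$ vanishing on $\Lambda$ is constant on every $Z(a)$. It then maps $A$ into $k\neq C$, a contradiction.
\end{proof}

\begin{lemma}[The HN parabolic of a generic translate]\label{lem:containsU}
Under the hypotheses of Proposition \ref{prop:translate}, there is $u\in U_b(X)$ such that $U_L\subseteq Q(ux)$.
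\end{lemma}

\begin{proof}
\emph{Step 1: the choice of $u$.} Fix an isomorphism of $L$-algebras $\Bp\cong C[[t]]$ inducing the identity on $C$. Then $x$ is represented by some $g\in G(k((t)))$ with $k$ small.

All slopes of $\mathcal V=\E_b^M(\fu)$ are positive. Let $\ell$ be a non-zero linear form on its fibre $\fu_C$ at $\infty$, and let $\mathcal V'$ be the kernel of the induced map from $\mathcal V$ to the skyscraper sheaf $C$. Each non-zero quotient bundle of $\mathcal V'$ has colength at most one in a quotient bundle of $\mathcal V$, so it has non-negative degree. Hence $H^1(X,\mathcal V')=0$, and $\ell$ maps $H^0(X,\mathcal V)$ onto $C$.

By Lemma \ref{lem:additive}, some section of $\mathcal V$ has a value at $\infty$ which is generic over $k$. Let $u\in U_b(X)$ be its exponential. The value $\bar u\in U(C)$ lies over the generic point of $U_k$. Put $y=ux$.

\emph{Step 2: an inequality between orders.} We claim that for every representation $V$,
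\begin{equation}\label{eq:order}
\ord_{\Xi_y}(\xi w)\ge\ord_{\Xi_y}(w)\qquad\text{for all }\xi\in\fu_L\text{ and }0\ne w\in V_L,
\end{equation}
where $\ord(0)=\infty$. Let $W\subseteq V_L$ be the $U$-module generated by $w$, and let $e$ be the largest integer with $W\subseteq t^e\Xi_x(V)$. Reducing $t^{-e}g^{-1}$ modulo $t$ gives a non-zero linear map $\rho\colon W_C\to V_C$ which is defined over $k$. The translates of $w$ span $W$, so the morphism $U_k\to V_k$ given by $h\mapsto\rho(h^{-1}w)$ is not identically zero. It is therefore non-zero at $\bar u$, and
\[
\ord_{\Xi_y}(w)=\ord_{\Xi_x}(u^{-1}w)=e.
\]
On the other hand $u^{-1}\xi w\in W\otimes\Bp$, so $\ord_{\Xi_y}(\xi w)\ge e$. This proves \eqref{eq:order}.

\emph{Step 3: comparison of slopes.} Let $\fg$ be the Lie algebra of $G$, let $\fq\subseteq\fg_L$ be that of $Q(y)$, and put $d=\dim\fq$. The Lie bracket gives a morphism of isocrystals
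\[
\theta\colon\fu_L\longrightarrow\Hom(\fq,\fg_L/\fq).
\]
Choose a basis $(e_i)$ of $\Xi_y(\fg)$ whose first $d$ members span $\fq\otimes\BdR$. We apply \eqref{eq:order} to a generator of $\bigwedge^d\fq\subseteq\bigwedge^d\fg_L$. It shows that $\xi\cdot(e_1\wedge\dots\wedge e_d)$ lies in $\bigwedge^d\Xi_y(\fg)$ for all $\xi\in\fu_L$. Up to sign, the coordinates of this vector include the $e_j$-coordinates of $[\xi,e_i]$ for all $i\le d<j$. So $\theta$ maps the standard lattice $\fu\otimes\Bp$ into the lattice on $\Hom(\fq,\fg_L/\fq)$ induced by $\Xi_y(\fg)$.

With its standard lattice, $\fu_L$ has the same slopes as $\mathcal V$, and these are positive. The subspace $\fq$ is the part of $(D_b(\fg),\Xi_y)$ with slopes at least zero. By Theorem \ref{thm:tensor}, all slopes of $\Hom(\fq,\fg_L/\fq)$ are therefore negative, and $\theta=0$. Thus $\fu_L$ normalises the parabolic subalgebra $\fq$, so $\fu_L\subseteq\fq$ and $U_L\subseteq Q(y)$.
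\end{proof}

We can now prove Proposition \ref{prop:translate}.

\begin{proof}[Proof of Proposition \ref{prop:translate}]
Take $u$ as in Lemma \ref{lem:containsU}, and put $y=ux$, $v'=\HN(y)$ and $a=\HN^M(x_M)$. As $y_M=x_M$, Lemma \ref{lem:levilower} gives $a\le v'$.

The group $Q(y)\cap P=(Q(y)\cap P)U$ is parabolic \cite[Prop.~4.4]{BT}. It therefore contains a Borel subgroup defined over $L$, and such a Borel subgroup of $P$ has the form $mBm^{-1}$ with $m\in M(L)$. It follows that $Q(y)=mQ_{v'}m^{-1}$. By Lemma \ref{lem:HN} \ref{HNeq}, the element $m^{-1}b\sigma(m)$ lies in $Q_{v'}\cap M$. For each break $\alpha$ of $v'$, Lemma \ref{lem:HN} and \eqref{eq:compat} give
\[
\langle\chi_\alpha,v'\rangle=\deg_{\chi_\alpha}(m,y)=\deg^M_{\chi_\alpha}(m,x_M)\le\langle\chi_\alpha,a\rangle.
\]
If $v\in\fa^+$ satisfies $a\le v$, then Lemma \ref{lem:max} shows that $v'\le v$.
\end{proof}

\section{Comparison of the two stratifications}\label{sec:comparison}

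We now combine Sections \ref{sec:basic} and \ref{sec:levi}. Section \ref{subsec:general} treats arbitrary $b$, Section \ref{subsec:exact} refines the result for basic $b$, and Section \ref{subsec:example} gives an example.

\subsection{Arbitrary isocrystals}\label{subsec:general}
Let $b\in G(L)$, put $\delta=\nu(\E_b)$, and write $Q_\delta=P=MU$. Replacing $(b,x)$ by $(g^{-1}b\sigma(g),g^{-1}x)$ with $g\in G(L)$ changes neither stratification. Since $G$ is quasi-split, we may therefore assume that $b$ is a basic element of $M(L)$ and that $\E_b^M$ has slope vector $\delta$ \cite{Kot}.

\begin{defn}[Levi data]\label{def:levidatum}
Let $\Sigma^M(\mu)$ be the set of $M$-dominant $\lambda\in X_*(T)$ such that $x_M\in\Gr^M_\lambda$ for some $x\in\Gr_\mu$. A \emph{Levi datum} is a pair $(\lambda,\F)$ with $\lambda\in\Sigma^M(\mu)$ and $\F\in\BB(M,b,\lambda)$. Its contact vector, formed in $M$, is denoted $\eta(\lambda,\F)$.
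\end{defn}

The projection $x\mapsto x_M$ is equivariant for $M(\Bp)$. So for $\lambda\in\Sigma^M(\mu)$, \emph{every} point of $\Gr^M_\lambda$ lifts to $\Gr_\mu$.

\begin{rk}[The data in explicit form]\label{rk:explicit}
The set $\Sigma^M(\mu)$ is the same as for the ordinary affine Grassmannian. It contains the $M$-dominant Weyl conjugates of $\mu$, and the dominant conjugate of each of its elements is at most $\mu$. For minuscule $\mu$ it therefore consists of the $M$-dominant conjugates of $\mu$. For $\GL_n$ and a partition $\mu$, it consists of the tuples of partitions $(\lambda^1,\dots,\lambda^r)$, one for each block, with non-zero Littlewood--Richardson coefficient $c^\mu_{\lambda^1\cdots\lambda^r}$.

By Lemma \ref{lem:max}, the condition $\eta(\lambda,\F)\le v$ says that
\[
\langle\omega_\alpha,\nu^M(\F)\rangle\le\langle\omega_\alpha,v\rangle\quad\text{for every }\alpha\in\Delta\text{ with }\langle\omega_\alpha,\nu^M(\F)\rangle=\langle\omega_\alpha,\delta+\lambda^\diamond\rangle.
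\]
These $\alpha$ include all of $\Delta\setminus\Delta^M$. For the weakly admissible locus, the bound $\langle\omega_\alpha,v\rangle$ is zero.
\end{rk}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose that $x\in\Gr_\mu^\E$ and $\HN(x)\le v$. Let $\lambda$ be the type of $x_M$ and put $\F=\E^M_{b,x_M}$. Then $(\lambda,\F)$ is a Levi datum, and $\E$ is a $P$-extension of $\F$. Theorem \ref{thm:basic} \ref{lower} for $M$ and Lemma \ref{lem:levilower} give
\[
\eta(\lambda,\F)\le\HN^M(x_M)\le\HN(x)\le v.
\]

Conversely, let $(\lambda,\F)$ satisfy \ref{Bext} and \ref{Bcontact}. Choose $C$ of uncountable transcendence degree over $L$ and such that the reduction in \ref{Bext} exists. Theorem \ref{thm:basic} \ref{attain} for $M$ provides $z\in\Gr^M_\lambda$ with $\E^M_{b,z}\cong\F$ and $\HN^M(z)=\eta(\lambda,\F)$. Lift $z$ to a point $x\in\Gr_\mu$. By Proposition \ref{prop:ext} we can translate $x$ by an element of $U(\Bp)$ so that $\E_{b,x}\cong\E$. This changes neither the Schubert cell nor $x_M$. Finally, Proposition \ref{prop:translate} gives $u\in U_b(X)$ with $\HN(ux)\le v$, and $ux$ still lies in $\Gr_\mu^\E$.
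\end{proof}

\begin{cor}[The most unstable bundles]\label{cor:max}
For $v\in\fa^+$ with central part $v_0$, the two finite sets
\[
\{\nu(\E_{b,x}) \mid x\in\Gr_\mu,\ \HN(x)\le v\}\quad\text{and}\quad\{\nu^M(\F)_{\mathrm{dom}} \mid (\lambda,\F)\text{ a Levi datum},\ \eta(\lambda,\F)\le v\}
\]
have the same maximal elements.
\end{cor}

\begin{proof}
The split extension $\F\times^MG$ has slope vector $\nu^M(\F)_{\mathrm{dom}}$, so Theorem \ref{thmB} shows that the second set lies in the first. If $\E$ is any $P$-extension of $\F$, then $\E(V_\alpha)$ has a filtration with associated graded $\F(V_\alpha)$. Comparing largest slopes for every $\alpha$ gives $\nu(\E)\le\nu^M(\F)_{\mathrm{dom}}$. By Theorem \ref{thmB} again, each element of the first set is bounded by an element of the second.
\end{proof}

\begin{rk}[Link with the Fargues--Rapoport conjecture]
It follows that every weakly admissible point is admissible if and only if $\nu^M(\F)$ is central in $G$ for each Levi datum with $\eta(\lambda,\F)\le v_0$. Criteria for this equality in terms of full Hodge--Newton decomposability are the subject of \cite{CFS,Chen,Shen,FRgen}.
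\end{rk}

\subsection{Individual HN strata in the basic case}\label{subsec:exact}
When $b$ is basic, Proposition \ref{prop:ext} applies to every parabolic subgroup to which $b$ reduces. This lets us prescribe the HN vector exactly.

\begin{prop}[Intersections of Newton and HN strata]\label{prop:exact}
Let $b$ be basic, let $v\in\fa^+$, and let $H$ be the centraliser of $v$. There is a point $x\in\Gr_\mu^\E$ with $\HN(x)=v$ if and only if there exist:
\begin{enumerate}[(i)]
\item an element $b_H\in H(L)$ which is $\sigma$-conjugate to $b$ in $G(L)$;
\item a cocharacter $\lambda\in\Sigma^H(\mu)$ such that the $H$-central part of $\delta+\lambda^\diamond$ is $v$;
\item a Hodge--Newton indecomposable $\F\in\BB(H,b_H,\lambda)$ of which $\E$ is a $Q_v$-extension.
\end{enumerate}
\end{prop}

\begin{proof}
Any $b_H$ as in (i) has central slope vector $\delta$. So Proposition \ref{prop:ext} and Lemma \ref{lem:levilower} apply to it, with $P=Q_v$.

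Suppose that $\HN(x)=v$. Every element of $Q_v(L)$ is $\sigma$-conjugate in $Q_v(L)$ to an element of $H(L)$ \cite[\S3.6]{Kot}. By Lemma \ref{lem:HN} \ref{HNeq} we may therefore assume that $b=b_H\in H(L)$ and $Q(x)=Q_v$. That lemma and \eqref{eq:compat} show that $\HN^H(x_H)$ has $H$-central part $v$, so $v\le\HN^H(x_H)$. Lemma \ref{lem:levilower} gives the opposite inequality. Thus $x_H$ is weakly admissible for $H$. Its type $\lambda$ satisfies (ii), and by Theorem \ref{thmA} the bundle $\F=\E^H_{b,x_H}$ satisfies (iii).

Conversely, given the data, we may assume that $b=b_H$. Theorem \ref{thmA} provides $z\in\Gr^H_\lambda$ with $\E^H_{b,z}\cong\F$ and $\HN^H(z)=v$. By Proposition \ref{prop:ext} it lifts to a point $x\in\Gr_\mu^\E$. Filter $(D_b(V),\Xi_x)$ by the weights of $v$. The graded piece of weight $s$ is the pair attached by $(b,z)$ to the weight space $V^{s}$, viewed as a representation of $H$. It is semistable of slope $s$ because $\HN^H(z)=v$. So this filtration is the HN filtration, and $\HN(x)=v$.
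\end{proof}

\subsection{A non-basic example}\label{subsec:example}
We finish by showing that Hodge--Newton indecomposability is not sufficient when $b$ is not basic.

\begin{example}[An isocrystal with slopes $1/3$ and $2/3$]\label{ex:GL6}
Let $G=\GL_6$, let $\mu=(1,1,1,0,0,0)$, and let $\E_b=\OO(-\frac13)\oplus\OO(-\frac23)$. Then $M=\GL_3\times\GL_3$ and $v_0=0$. A cocharacter $\lambda\in\Sigma^M(\mu)$ is determined by the number $k$ of entries equal to $1$ in its first block. The Levi data, with $\F=(\F_1,\F_2)$, are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c c c c}
k & \F_1 & \F_2 & \eta(\lambda,\F)\le0\\
\hline
0 & \OO(-\frac13) & \OO(\frac13) & \text{yes}\\
1 & \OO^3 & \OO^3 & \text{yes}\\
2 & \OO(\frac13)\ \text{ or }\ \OO(\frac12)\oplus\OO & \OO(-\frac13)\ \text{ or }\ \OO\oplus\OO(-\frac12) & \text{no}\\
3 & \OO(\frac23) & \OO(-\frac23) & \text{no}
\end{array}
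\]
The last two rows fail because $\deg\F_1=k-1>0$. For $k\ge1$ every extension of $\F_2$ by $\F_1$ splits. For $k=0$ the polygon of an extension lies on or below that of $\OO(\frac13)\oplus\OO(-\frac13)$, so the extension is either this bundle or $\OO^6$.

There are thus six non-empty Newton strata. By Theorem \ref{thmB}, exactly two of them meet the weakly admissible locus, namely those of $\OO^6$ and $\OO(\frac13)\oplus\OO(-\frac13)$. The strata of
\[
\OO(\tfrac12)\oplus\OO\oplus\OO(-\tfrac13),\qquad\OO(\tfrac13)\oplus\OO\oplus\OO(-\tfrac12),\qquad\OO(\tfrac12)\oplus\OO^2\oplus\OO(-\tfrac12)
\]
contain no weakly admissible point. Yet away from the endpoints their polygons lie strictly below that of $\delta+\mu=(\frac23,\frac23,\frac23,-\frac23,-\frac23,-\frac23)$.
\end{example}

\end{document}
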